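# Optimal Clusters and the Percolation Gap in Continuous Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how closely clusters can follow spin correlations in $O(n)$ ferromagnets. For Wolff's reflection clusters, the ratio of connectivity to correlation lies between $a_n\ge 2/\pi$ and $1$ for every $n\ge2$, every graph and all couplings, and both constants are sharp. Bounds uniform in the graph and the couplings hold for all higher correlations too. Clusters that can be rotated independently behave differently. However they are defined, they percolate inside the disordered phase in two dimensions for $n\ge3$, and in higher dimensions for large $n$. In the two dimensional $XY$ model, every such rule built from finite cells with continuous weights already has an infinite cluster at the critical temperature.

## 1. Introduction

In the Ising ferromagnet, the clusters of Kasteleyn and Fortuin (KF) and of Coniglio and Klein [1,2] turn correlation into geometry. The probability $c(x,y)$ that two sites share a cluster equals the spin correlation $g(x,y)$. The percolation temperature $T_p$ and the critical temperature $T_c$ therefore coincide, and so do the critical exponents.

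Nicodemi [3] extended the construction to $XY$ and $O(n)$ models, with clusters that can be rotated independently of one another. He proved $g\le c$, and hence $T_c\le T_p$. His simulations showed a wide gap, with $T_p\approx1.69$ against $T_c\approx0.89$ on the square lattice. He asked whether the gap could be closed by working with larger cells and minimizing the connectivity, as had been proposed for frustrated Ising systems [4,5].

Later work has concentrated on Wolff's clusters [6], which are reflected rather than rotated. The FKG inequalities of Chayes [7] and of Campbell and Chayes [8] give $g/n\le c\le g/a_n$ for $n=2,3$, where $a_2=8/\pi^2$ and $a_3=3/4$. The case $n=4$ was studied numerically in [9]. Dubédat and Falconet [10] obtained comparisons by local resampling, with constants depending on the degree and the couplings, and indicated an extension to all $n$. Related bounds on the metric graph are in [11]. Caracciolo, Edwards, Pelissetto and Sokal [12] argued heuristically that reflections are necessary for efficient Ising embedding algorithms. To our knowledge, the question of [3] has remained open.

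In this paper we first find the best possible comparison, $a_ng\le c\le g$, for all $n$, and give a uniform comparison for all higher correlations. We then answer the question of [3] in the negative in two dimensions, and for large $n$ in higher dimensions: larger cells do not give rotation clusters the critical behavior of the spins.

Section 2 fixes the definitions and section 3 treats reflection clusters. Section 4 gives an obstruction valid even for nonlocal rules, and section 5 treats the two dimensional $XY$ model.

## 2. Cluster formalism for $O(n)$ spin Hamiltonians

Consider unit vectors $S_x\in\mathbb R^n$, $n\ge2$, on a finite graph, with

$$-\beta H=\sum_{\langle x,y\rangle}J_{xy}\,S_x\cdot S_y,\qquad J_{xy}\ge0,$$

and put $g(x,y)=\langle S_x\cdot S_y\rangle$. On $\mathbb Z^d$ we take nearest neighbor couplings $J=1/T$ and any limit of the free boundary measures on boxes. We let $T_c$ be the supremum of the temperatures at which the susceptibility is unbounded in the volume, with $T_c=0$ if there are none.

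A *cluster rule* is a random partition $\mathcal C$ of the sites, defined jointly with the spins. We write $x\leftrightarrow y$ if $x$ and $y$ share a cluster, and put $c(x,y)=P(x\leftrightarrow y)$.

**Decorrelating rules.** We call a rule decorrelating if

$$E[S_x\cdot S_y\mid\mathcal C]=0\quad\text{whenever $x,y$ lie in different finite clusters.}\tag{1}$$

This property gives the inequality $g\le c$ of [3]. It holds whenever each finite cluster can be rotated, or just inverted by $S\to-S$, without changing the joint law. No locality is required.

**Cell rules.** Take a periodic family of finite cells $\Delta\subset\mathbb Z^d$, with finitely many cells per period. Share each coupling among the cells containing its edge, so that $e^{-\beta H}=\prod_\Delta W_\Delta$. Then write

$$W_\Delta(S)=\sum_\pi F_{\Delta,\pi}(S).\tag{2}$$

Here $\pi$ runs over the partitions of $\Delta$. Each $F_{\Delta,\pi}\ge0$ is continuous and is unchanged when the spins of any one block of $\pi$ are rotated together. All weights are periodic.

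Given the spins, the cells choose their partitions independently, with probabilities $F_{\Delta,\pi}/W_\Delta$. Overlapping blocks are merged into clusters. These rules are decorrelating, and they are the continuous spin versions of [4,5]. In the *single bond rule* of [3], each cell is an edge, which is frozen with probability

$$1-e^{-J(1+S_x\cdot S_y)}.\tag{3}$$

**The reflection rule.** Write the first component as $S^1_x=\sigma_x|S^1_x|$. Given everything except the signs, $\sigma$ is an Ising ferromagnet with couplings $J_{xy}|S_x^1||S_y^1|$. Wolff's clusters are its KF clusters, and we call their connectivity $c_W$. Given these clusters and the conditioned variables, the cluster signs are independent and uniform.

We need three facts about a pair of sites $x\ne y$. Put $t=S_x\cdot S_y$. By symmetry, the joint density of $(S_x,S_y)$ with respect to the uniform measure is a continuous function $\rho(t)$. By the Funk–Hecke formula, this kernel acts on spherical harmonics of degree $k$ as a scalar $\lambda_k$, with $\lambda_0=1$ and $\lambda_1=g(x,y)$.

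**Lemma 1.**

(i) *$\lambda_k\ge0$ for all $k$. This remains true for any edge weights that are power series in the scalar product with nonnegative coefficients.*

(ii) *$\rho$ is nondecreasing.*

(iii) *Whatever the other couplings are, $g(x,y)\ge \dfrac{J_{xy}}{2(n+2J_{xy})}$.*

Part (i) is a form of the first Griffiths inequality, and (ii) is due to Cohen-Alloro and Peled [13].

*Proof.* (i) Let $\zeta=S^1+iS^2$. Since $\zeta^k$ is harmonic, $\lambda_k$ is a positive multiple of $\langle\zeta_x^k\bar\zeta_y^k\rangle$. The weights expand with nonnegative coefficients in monomials of $\zeta,\bar\zeta,S^3,\dots,S^n$. Every such monomial has a nonnegative integral.

(ii) Let $u'$ be $u$ with its first component reversed. The first Griffiths inequality for $\sigma$ gives $\rho(u\cdot v)\ge\rho(u'\cdot v)$ when $u^1v^1>0$. Given $-1\le s<s'\le1$, take $u,v$ in the first coordinate plane, at angles $a,b$ with $\cos(a-b)=s'$ and $\cos(a+b)=-s$. Then $u\cdot v=s'$, $u'\cdot v=s$ and $u^1v^1=(s'-s)/2>0$.

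(iii) Integration by parts in $S_x$ gives

$$(n-1)\langle t\rangle=\sum_zJ_{xz}\big\langle S_z\cdot S_y-(S_z\cdot S_x)(S_x\cdot S_y)\big\rangle .$$

Fix $S_x=e_1$ by symmetry. The average on the right becomes $\sum_{i\ge2}\langle S_z^iS_y^i\rangle$, which is nonnegative by expansion in monomials. Keeping only $z=y$, we get $(n-1)\langle t\rangle\ge J_{xy}(1-\langle t^2\rangle)$.

Both $\rho$ and $2t-t^2$ are nondecreasing on $[-1,1]$. So $\langle2t-t^2\rangle$ is at least its value $-1/n$ for independent spins. Hence $(n-1+2J_{xy})\langle t\rangle\ge J_{xy}(1-1/n)$, which implies (iii). ∎

## 3. Sharp relations between thermodynamics and percolation

Define

$$a_n=n\langle|S^1|\rangle^2=\frac{n\,\Gamma(n/2)^2}{\pi\,\Gamma((n+1)/2)^2}.$$

A standard Gaussian vector $G\in\mathbb R^n$ satisfies $\sqrt{2/\pi}=E|G|\,\langle|S^1|\rangle$ and $E|G|\le\sqrt n$. Thus $a_n\ge2/\pi$.

**Theorem 2.** *The following hold for every $n\ge2$, every finite graph and all couplings $J_{xy}\ge0$.*

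(a) *The connectivity is $c_W(x,y)=\frac2\pi\langle\arcsin(S_x\cdot S_y)\rangle$, and*

$$a_n\,g(x,y)\le c_W(x,y)\le g(x,y).\tag{4}$$

*Neither constant can be improved.*

(b) *Let $x_1,\dots,x_{2k}$ be sites, not necessarily distinct. Let $\mathcal F$ be the event that every Wolff cluster contains an even number of them. Then*

$$(9n)^{-k}P(\mathcal F)\le\langle S^1_{x_1}\cdots S^1_{x_{2k}}\rangle\le P(\mathcal F).\tag{5}$$

(c) *Every decorrelating rule has $c\ge c_W$. So does every rule in which any single cluster can be reflected by $S^1\to-S^1$ without changing the joint law.*

*Proof.* (a) We may take $x\neq y$. The KF identity gives $c_W=\langle\sigma_x\sigma_y\rangle$. By rotation invariance we may average over the reflecting hyperplane. A uniform hyperplane separates $S_x$ from $S_y$ with probability $\pi^{-1}\arccos t$. This gives the arcsine formula, which is the analogue of Lupu's formula for the free field [14].

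The function $t-\frac2\pi\arcsin t$ is odd, and it is nonnegative on $[0,1]$. Lemma 1(ii) therefore gives $c_W\le g$.

For the lower bound, expand $\varphi(S)=\operatorname{sgn}S^1$ into spherical harmonics $\varphi_k$. Its linear part is $\varphi_1=n\langle|S^1|\rangle S^1$, with $\|\varphi_1\|^2=a_n$. By Lemma 1(i),

$$c_W=\sum_k\lambda_k\|\varphi_k\|^2\ge a_ng.$$

On a single edge, $g\sim J/n$ and $c_W\sim J\langle|S^1|\rangle^2$ as $J\to0$, and both tend to $1$ as $J\to\infty$. So the constants are sharp.

(b) Averaging over the cluster signs gives

$$\Big\langle\prod_iS^1_{x_i}\Big\rangle=E\Big[\prod_i|S^1_{x_i}|\,;\mathcal F\Big],$$

which proves the upper bound. For the lower bound we use Chayes' FKG argument [7] in one plane, and then average over the plane.

Condition on $S^3,\dots,S^n$ at all sites. Write $(|S^1_x|,|S^2_x|)=r_x(\cos\phi_x,\sin\phi_x)$ with $\phi_x\in[0,\pi/2]$. The density of $\phi$ is proportional to a product of two Ising partition functions, with couplings

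$$J_{xy}r_xr_y\cos\phi_x\cos\phi_y\qquad\text{and}\qquad J_{xy}r_xr_y\sin\phi_x\sin\phi_y .$$

By the Griffiths inequalities, the logarithm of each has nonnegative mixed second derivatives in $\phi$. So $\phi$ satisfies the FKG inequality.

The functions $\cos\phi_{x_i}$ and the conditional probability of $\mathcal F$, which is an Ising correlation, are nonnegative and nonincreasing in $\phi$. Each $\cos\phi_x$ has conditional mean $2/\pi$. Therefore

$$\Big\langle\prod_iS^1_{x_i}\Big\rangle\ge(2/\pi)^{2k}\,E\Big[\prod_ir_{x_i}\,;\mathcal F\Big].$$

The joint law of spins and clusters is invariant under orthogonal maps fixing $e_1$. We may thus replace $r_x^2$ by $(S^1_x)^2+(\eta\cdot S_x)^2$, where $\eta$ is an independent uniform unit vector orthogonal to $e_1$. Then $r_x\ge|\eta\cdot U_x|$, where $U_x$ is the unit vector along $S_x-S^1_xe_1$. Jensen's inequality gives

$$E_\eta\prod_i|\eta\cdot U_{x_i}|\ge\exp\big(2k\,E\log|\eta\cdot e_2|\big).$$

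For a standard Gaussian vector $G\in\mathbb R^{n-1}$,

$$E\log|\eta\cdot e_2|=E\log|G^1|-E\log|G|\ge-\tfrac12(\gamma_E+\log2)-\tfrac12\log n,$$

where $\gamma_E$ is Euler's constant. Since $\frac2\pi e^{-\gamma_E/2}/\sqrt2>\frac13$, (5) follows.

(c) A decorrelating rule has $c\ge g\ge c_W$. For a rule of the second kind, $c_W=\langle\sigma_x\sigma_y\rangle=E[\sigma_x\sigma_y\,;x\leftrightarrow y]\le c$. ∎

Summing (4) over $y$ shows that the mean cluster size lies between $a_n\chi$ and $\chi$, where $\chi=\sum_yg(x,y)$. A uniform field or aligned boundary spins can be represented by one extra site, so (4) also compares the magnetization with the probability of connection to that site.

Summing (5) over a set $\Lambda$ and using Khintchine's inequality, we obtain

$$(9n)^{-k}E\,Q^k\le\Big\langle\Big(\sum_{x\in\Lambda}S^1_x\Big)^{2k}\Big\rangle\le(2k-1)!!\,E\,Q^k,\qquad Q=\sum_{C\in\mathcal C}|C\cap\Lambda|^2 .$$

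Every critical point or exponent defined by these quantities is thus the same for spins and clusters. By (c), Wolff's rule also meets the minimal connectivity criterion of [3], and no larger cell can improve on it in a ferromagnet.

## 4. Rotation clusters in dimension $d\ge2$

We first prove that the single bond rule has the gap seen numerically in [3]. Let $p_c$ be the bond percolation threshold of $\mathbb Z^d$. Let $z_n(J)$ be the average of $e^{JS^1}$ over the sphere, so that $z_n(J)>1$ for $J>0$. Define $J_1<J_2$ by

$$e^{J_1}z_n(J_1)=e^{J_2}=(1-p_c)^{-1}.$$

**Proposition 3.** *For all $n\ge2$ and $d\ge2$, the rule (3) has an infinite cluster if $J>J_1$, and $g$ decays exponentially if $J<J_2$. Hence $T_p>T_c$.*

*Proof.* In finite volume, a bond set $\omega$ has weight $\int\prod_{e\in\omega}(e^{J(1+t_e)}-1)$, where $t_e$ is the scalar product along $e$. Given the other bonds, $e$ is absent with probability $1/\langle e^{J(1+t_e)}\rangle'$, where $\langle\cdot\rangle'$ uses the weights of the other present bonds.

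The kernel $e^{Ju\cdot v}$ is positive definite, so Lemma 1(i) gives $\langle e^{Jt_e}\rangle'\ge z_n(J)$. The bonds therefore dominate independent percolation of density $1-e^{-J}/z_n(J)$. This passes to infinite volume and proves the first claim.

Conditioning on $S^3,\dots,S^n$ and using Ginibre's inequality [15] gives $g\le\frac n2g^{XY}_J$. Aizenman and Simon [16] proved $g^{XY}_J\le g^{\rm Ising}_{J/2}$. By the KF representation, the latter is at most the connectivity of independent percolation of density $1-e^{-J}$. This decays exponentially below $p_c$ [17]. ∎

For the $XY$ model on the square lattice, $e^{J_1}I_0(J_1)=2$, which gives $T_p>1.65$. The value measured in [3], on the 36-state clock model, is $1.69\pm0.03$.

We now allow arbitrary decorrelating rules. Call an edge *cut* if its endpoints lie in different clusters, and put

$$w(J)=\frac{J^2}{4(n+2J)} .$$

**Theorem 4.**

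(a) *For every decorrelating rule on a finite graph and every edge set $\gamma$,*

$$P(\text{all edges of $\gamma$ are cut})\le\prod_{e\in\gamma}e^{-w(J_e)}.\tag{6}$$

(b) *For each $d\ge2$ there is a constant $C_d$ with the following property. If $n\ge2$ and $J\ge C_d\sqrt n$, every decorrelating rule on $\mathbb Z^d$ has an infinite cluster with positive probability.*

*Proof.* (a) Let $X=\sum_{e\in\gamma}J_et_e$. On the event in (6), property (1) gives $E[X\mid\mathcal C]=0$. By Jensen's inequality, $E[e^{-X}\mid\mathcal C]\ge1$ there. So the probability is at most

$$\langle e^{-X}\rangle=Z_{\setminus\gamma}/Z,$$

where $Z_{\setminus\gamma}$ is the partition function with the couplings on $\gamma$ set to zero.

Restore these couplings one at a time. When the coupling on $e$ equals $s\le J_e$, Lemma 1(iii) gives $\partial_s\log Z\ge s/[2(n+2J_e)]$. Integrating, we find that each edge raises $\log Z$ by at least $w(J_e)$.

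(b) The bound $\langle e^{-X}\rangle\le e^{-w(J)|\gamma|}$ passes to infinite volume. Suppose all clusters are almost surely finite. Then (1) applies to every cut edge, and (6) still holds.

Almost surely, the origin is separated from infinity by a finite minimal cutset consisting of cut edges. By the usual Peierls count there are at most $b_d^{\,\ell}$ such cutsets of size $\ell$, for some constant $b_d$ (see [18]). Hence

$$1\le\sum_{\ell\ge1}\big(b_de^{-w(J)}\big)^\ell .$$

This is false once $w(J)>\log(2b_d)$, which holds for $J\ge C_d\sqrt n$ with a suitable $C_d$. ∎

In two dimensions with $n\ge3$, the free boundary correlations decay exponentially at every $J$, uniformly in the volume [19,20]. Thus $T_c=0$, whereas every decorrelating rule has $T_p\ge1/(C_2\sqrt n)$.

For $d\ge3$, the mean field bound $T_c\le2d/n$ [21] gives

$$\frac{T_p}{T_c}\ge\frac{\sqrt n}{2d\,C_d}$$

for every decorrelating rule. For large $n$, no such rule can close the gap.

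## 5. Clusters in the two dimensional $XY$ model

For $n=d=2$ the critical temperature is positive, and Theorem 4 does not reach it. We now use the locality of cell rules.

**Theorem 5.** *In the $XY$ model on $\mathbb Z^2$, at every $0<T\le T_c$, every cell rule has an infinite cluster with positive probability.*

The theorem includes $T=T_c$ and cells of any size. In contrast, the spins have no long range order at any positive temperature [22].

Write $S_x=e^{i\theta_x}$ and $M_A=\sum_{x\in A}S_x$. The free state is translation invariant by Ginibre's inequality. Let $V(L)=\langle|M_A|^2\rangle$ for an $L\times L$ square $A$. We use two known results.

- For $T\le T_c$ and $x\ne y$, we have $g(x,y)\ge1/(8|x-y|)$ [23]. Hence, for some $\kappa>0$,
$$V(L)\ge\kappa L^3.\tag{7}$$
- The Gaussian inequality [24] gives $\langle(\operatorname{Re}M_A)^4\rangle\le3\langle(\operatorname{Re}M_A)^2\rangle^2$. By rotation invariance this reads
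$$\langle|M_A|^4\rangle\le2V(L)^2.\tag{8}$$

We show that, if all clusters are finite, a spin wave costs almost nothing. The estimate is a version of Mermin's inequality [22], and we handle nonsmooth weights by the splitting idea of Ioffe, Shlosman and Velenik [25]. The principle that a spin wave is cheap when only a small fraction of the volume resists it also appears in [20].

**Lemma 6.** *Suppose all clusters of a cell rule are almost surely finite. Then there are $\varepsilon_L\to0$ such that*

$$\langle M_A\cdot M_B\rangle\le\varepsilon_LV(L)$$

*for all $L\times L$ squares $A,B$ at distance at least $L$.*

*Proof.* Distances are in the sup norm, and $R$ is the largest cell diameter. We take $L$ large compared with $R$. Constants $K$ depend only on the rule.

*Step 1: smooth and rough cells.* For each weight $F$ in (2) and each $\delta>0$, there is a smooth $u$ with

$$0\le u\le\sqrt F\le u+\delta$$

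and with the same block invariance as $F$. To obtain it, convolve $(\sqrt F-\delta/2)_+$ with a sufficiently narrow smooth kernel on the torus of angles.

Refine the state of each cell to $(\pi,\text{smooth})$, with weight $u^2$, or $(\pi,\text{rough})$, with weight $F-u^2$. This leaves the law of the clusters unchanged.

Given the spins, cells are rough independently, each with probability at most $K\delta$. Fix $\delta$ so small that overlapping rough cells are dominated by a subcritical percolation. The *rough component* of $x$ is obtained by merging blocks of rough cells only. It lies in the cluster of $x$, and its diameter $b(x)$ has an exponential tail, uniformly in $x$.

*Step 2: the spin wave.* Let $f(x)=(1-2\operatorname{dist}(x,A)/L)_+$. Let $D_x$ be the cluster of $x$ if that cluster has diameter at most $L/4$. Otherwise let $D_x$ be the rough component of $x$.

Let $\mathcal G$ be the event that every rough component meeting $\{f>0\}$ has diameter at most $L/4$. By Step 1, $P(\mathcal G^c)\to0$. Define

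$$\psi(x)=\mathbf 1_{\mathcal G}\,\max_{D_x}f .$$

On $\mathcal G$ we have $\psi=1$ on $A$. In all cases $\psi=0$ at distance $3L/4$ or more from $A$, and in particular on $B$. The function $\psi$ is constant on every block of every rough cell. It depends only on the states of the cells within distance $2L$ of $A$.

*Step 3: integration by parts.* Take a box $\Lambda$ containing these cells, and condition on the angles outside it. Let $\tau$ denote the states of the cells meeting $\Lambda$. The joint density of $\tau$ and the angles in $\Lambda$ is $qU^2$. Here $U=\prod u_\Delta$ is a product over the smooth cells, and $q$ contains the rough weights and the normalization.

Fix $\tau$ and put $\partial=\sum_x\psi(x)\,\partial/\partial\theta_x$. The function $q$ is invariant under the flow of $\partial$. Therefore

$$\int q\,\partial h=0\quad\text{for every smooth }h.\tag{9}$$

Let $\Phi=\operatorname{Im}(M_A\overline{M_B})$, so that $\partial\Phi=\mathbf 1_{\mathcal G}\,M_A\cdot M_B$. Apply (9) to $h=\Phi U^2$, sum over $\tau$ and average over the outside angles. The Cauchy–Schwarz inequality gives

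$$E[M_A\cdot M_B\,;\mathcal G]^2\le4\langle\Phi^2\rangle\,I,\qquad I=E_{\rm out}\sum_\tau\int q\,(\partial U)^2.\tag{10}$$

The product rule gives

$$U\partial^2U=(\partial U)^2+\sum_\Delta\big[u_\Delta\partial^2u_\Delta-(\partial u_\Delta)^2\big]\prod_{\Delta'\ne\Delta}u_{\Delta'}^2,$$

where the sum and product run over smooth cells. So (9), applied to $h=U\partial U$, yields

$$\int q\,(\partial U)^2=\frac12\sum_\Delta\int q\,\big[(\partial u_\Delta)^2-u_\Delta\partial^2u_\Delta\big]\prod_{\Delta'\ne\Delta}u_{\Delta'}^2.\tag{11}$$

Let $o_\Delta(\tau)$ be the largest oscillation of $\psi$ on a block of $\Delta$. By block invariance, we may subtract a constant from $\psi$ on each block when differentiating $u_\Delta$. The bracket in (11) is thus at most $K\,o_\Delta(\tau)^2$.

The rest of the integrand equals $W_\Delta^{-1}$ times the joint density of the angles and the states of the other cells. Since $W_\Delta$ is bounded below,

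$$I\le K\sum_\Delta\ \sum_{s\ \rm smooth}E\big[o_\Delta(\tau^{\Delta,s})^2\big],\tag{12}$$

where $\tau^{\Delta,s}$ is $\tau$ with the state of $\Delta$ changed to $s$.

*Step 4: only large clusters contribute.* At most $KL^2$ cells contribute to (12). Since $\psi$ is constant on small clusters, $o_\Delta(\tau^{\Delta,s})$ vanishes unless $\Delta$ meets a cluster of $\tau^{\Delta,s}$ of diameter greater than $L/4$.

Such a cluster is contained in the union of the $\tau$-clusters meeting $\Delta$. One of these must then have diameter greater than $(L/4-R)/2\ge L/10$. This event has probability at most $Kp_L$, where

$$p_L=\max_xP(\text{the cluster of $x$ has diameter}>L/10).$$

By hypothesis and periodicity, $p_L\to0$.

Making $\Delta$ smooth can only shrink rough components. Since $f$ has Lipschitz constant $2/L$,

$$o_\Delta(\tau^{\Delta,s})\le\frac2L\Big(R+2\max_{x\in\Delta}b(x)\Big),$$

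with $b$ computed in $\tau$. As $b(x)$ has a bounded fourth moment, Cauchy–Schwarz in (12) gives $I\le K\sqrt{p_L}$.

Both $|\Phi|$ and $|M_A\cdot M_B|$ are at most $|M_A||M_B|$. By (8), this product has second moment at most $2V(L)^2$. Using (10) on $\mathcal G$ and Cauchy–Schwarz on its complement, we find

$$\langle M_A\cdot M_B\rangle\le\sqrt2\,V(L)\Big(2\sqrt I+\sqrt{P(\mathcal G^c)}\Big).$$

The last factor tends to zero uniformly in the positions of $A$ and $B$. ∎

*Proof of Theorem 5.* Suppose all clusters are almost surely finite. Divide a square of side $16L$ into $256$ squares of side $L$. Each of them equals or touches at most $9$ of these squares. For such pairs, Cauchy–Schwarz gives $\langle M_A\cdot M_B\rangle\le V(L)$. Lemma 6 applies to all other pairs. Thus, for all large $L$,

$$V(16L)\le256\,(9+256\,\varepsilon_L)\,V(L)\le2560\,V(L).$$

Iterating gives $V(16^jL)\le2560^jV(L)$. But (7) requires $V(16^jL)\ge\kappa\,4096^jL^3$, a contradiction. ∎

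## 6. Summary and conclusions

Reflection clusters reproduce the pair correlation of every $O(n)$ ferromagnet within the sharp factor $a_n\ge2/\pi$. They reproduce all higher correlations within constants independent of the graph and the temperature, and they minimize the connectivity among the rules considered here.

Independent rotation imposes a cost on cluster boundaries that larger cells do not remove in the cases we have treated. For $d=2$ and $n\ge3$, and for $d\ge3$ and $n$ large, every decorrelating rule has $T_p>T_c$. In the two dimensional $XY$ model, every cell rule already has an infinite cluster at $T_c$, so its percolation order parameter cannot follow the magnetization.

Three questions remain open. In the two dimensional $XY$ model, we have not excluded a cell rule whose percolation probability jumps from zero exactly at $T_c$. For $d\ge3$ and small $n$, including the three dimensional $XY$ model, we have proved a gap only for the single bond rule. Our arguments also use ferromagnetic couplings, so they do not cover the frustrated models simulated in [3].
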